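\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Toric Fano varieties with\\nearly vanishing barycenter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Nill, a Gorenstein toric Fano variety $X$ has reductive automorphism group when its polytope has barycenter zero, that is, when its stability threshold $\delta(X)$ equals $1$. We prove that in dimension $d$ the condition $\delta(X)>1-1/(2d^2+2d+1)$ already suffices, and that this gap is asymptotically optimal, including the constant. We obtain the corresponding result for every Gorenstein index. For nonsingular varieties the gap is larger, and we show that its exact order is $d^{-3/2}$.
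\end{abstract}

\section*{Introduction}

Canonical metrics restrict the symmetries of a Fano variety \cite{Mat57}:

\begin{theorem*}[Matsushima 1957]
K\"ahler--Einstein Fano manifolds have reductive automorphism groups.
\end{theorem*}

A toric Fano variety is K\"ahler--Einstein exactly when the barycenter $b_P$ of its anticanonical polytope $P$ is the origin \cite{WZ04,BB13}. In answer to a conjecture of Batyrev, Nill proved the following counterpart of Matsushima's theorem by convex geometry \cite[Thm.~4.2(2i)]{Nil06}:

\begin{theorem*}[Nill 2004]
A Gorenstein toric Fano variety with $b_P=0$ has reductive automorphism group.
\end{theorem*}

This is now part of a general theory. Any toric Fano variety with $b_P=0$ is K-polystable \cite{BB13,Ber16}, and Alper, Blum, Halpern-Leistner and Xu proved reductivity for all K-polystable Fano varieties \cite{ABHX20}. Codogni and Dervan \cite{CD16} and Ito \cite{Ito19} studied whether certain filtrations defined by the unipotent radical destabilise the variety. These reductivity theorems say nothing once $b_P\neq0$, however small $b_P$ is.

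The size of $b_P$ has a geometric meaning. Put
\[\eps(P):=\min\{t\geq0 \,:\, -b_P\in tP\}.\]
Let $\delta(X)$ be the stability threshold of $(X,-K_X)$. For nonsingular $X$, let $R(X)$ be the supremum of all $t$ such that $\Ric\omega>t\omega$ for some K\"ahler form $\omega\in c_1(X)$. By \cite[Thm.~1]{Li11} and \cite[Thm.~F, Cor.~7.16]{BJ20} we have:

\begin{theorem*}[Li 2011, Blum/Jonsson 2020]
A toric Fano variety satisfies $\delta(X)=1/(1+\eps(P))$. If it is nonsingular, this number also equals $R(X)$.
\end{theorem*}

So we ask how close $\delta(X)$ can be to $1$ when $\Aut(X)$ is not reductive. There is some gap for Gorenstein varieties of each dimension $d$, since there are only finitely many reflexive $d$-polytopes. To our knowledge its size has not been studied. We determine it asymptotically (see Theorems \ref{main}(2) and \ref{sharp}(2)):

\begin{theorem*}
Let $X$ be a Gorenstein toric Fano variety of dimension $d$. If
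\[\delta(X)>1-\frac1{2d^2+2d+1},\]
then $\Aut(X)$ is reductive.

As $d\to\infty$, there are such varieties with non-reductive automorphism group and $\delta(X)=1-(1+o(1))/(2d^2)$.
\end{theorem*}

For Gorenstein index $r$ the optimal gap is $(1+o(1))/(2rd^2)$. In the nonsingular case, which is the setting of Matsushima's theorem and of Batyrev's conjecture, even the exponent is different (see Theorems \ref{main}(3) and \ref{sharp}(3)):

\begin{theorem*}
Let $X$ be a toric Fano manifold of dimension $d$. If
\[R(X)>1-\frac1{6d\sqrt{d+2}+1},\]
then $\Aut(X)$ is reductive.

As $d\to\infty$, there are such manifolds with non-reductive automorphism group and $R(X)=1-O(d^{-3/2})$.
\end{theorem*}

These hypotheses are much weaker than $b_P=0$. Indeed, $1-R(X)$ can be positive and yet decay faster than exponentially in $d$ (see Example \ref{tiny}). We do not determine the exact gap in a fixed dimension, nor the leading constant in the nonsingular case.

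Section 1 collects notation.

In Section 2 we attach to each Demazure root a number, its defect, which is computed from $b_P$. The defect of a unipotent root is controlled by the mean absolute value of an integral linear form on $P$.

In Section 3 we show that this mean is at least of order $d^{-1/2}$ when $X$ is nonsingular and $b_P$ is small. For general reflexive polytopes it can be $1/(d+1)$. This accounts for the two exponents.

Section 4 contains the criteria for reductivity. One of them is necessary and sufficient, with a constant that is best possible in every dimension $d\geq3$.

In Section 5 we construct the polytopes that prove optimality.

\section{Notation and preliminaries}

We work over $\mathbb{C}$ and mostly use the notation of \cite{Nil06}. Let $M$ and $N$ be dual lattices of rank $d$. Elements of $N$ are regarded as linear functions on $M_\R$.

\begin{definition}
An \emph{anticanonical polytope} is a $d$-dimensional polytope
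\[P=\{x\in M_\R \,:\, \ell_F(x)\geq0 \text{ for all facets } F\},\qquad \ell_F(x):=1+\pro{\eta_F}{x},\]
whose inner normals $\eta_F$ are primitive vectors of $N$. Its \emph{index} is the least integer $r\geq1$ such that $rP$ is a lattice polytope. We call $P$ \emph{smooth} if the normals of the facets through any vertex form a basis of $N$.
\end{definition}

The normal fan of $P$ defines a toric variety $X_P$. In this way one obtains exactly the \emph{toric Fano varieties}, the projective toric varieties for which $-K_X$ is $\Q$-Cartier and ample. The index of $P$ is the Gorenstein index of $X_P$, and the polytopes of index $1$ are the reflexive ones. The variety $X_P$ is nonsingular if and only if $P$ is smooth, and then $P$ is reflexive.

For a polytope $Q$ we write $\E_Qf$ for the mean of a function $f$ with respect to Lebesgue measure on the affine hull of $Q$. We put
\[S_F:=\E_P\ell_F=\ell_F(b_P),\qquad\text{so that}\qquad \eps(P)=\max_F S_F-1.\]
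For $s\in\R$ let $s^\pm:=\max(\pm s,0)$.

\begin{definition}
A \emph{root} of $P$ is a point $m\in M$ such that $\pro{\eta_F}{m}=-1$ for one facet $F=F_m$ and $\pro{\eta_F}{m}\geq0$ for all others. We write $\eta_m,\ell_m,S_m$ for the data of $F_m$, and
\[\F^+(m):=\{F \,:\, \pro{\eta_F}{m}>0\}.\]
The root is \emph{semisimple} if $-m$ is also a root, and \emph{unipotent} otherwise.
\end{definition}

The set $\F^+(m)$ is not empty, because $P$ is bounded. By definition, $m$ is semisimple if and only if $\F^+(m)$ consists of a single facet $F$ and $\pro{\eta_F}{m}=1$. The link to automorphisms is due to Demazure and Cox \cite{Dem70,Cox95}; see \cite[Prop.~2.2]{Nil06}.

\begin{proposition}\label{demazure}
$\Aut(X_P)$ is reductive if and only if $P$ has no unipotent root.
\end{proposition}

We also use a standard description of the uniform measure on a simplex. Let $Y_1,\dots,Y_n$ be independent exponential random variables of mean $1$, with sum $\Sigma$. Then $(Y_1,\dots,Y_n)/\Sigma$ is uniformly distributed on the standard simplex with $n$ vertices, and it is independent of $\Sigma$.

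\section{The defect of a root}

\emph{In this section $P$ is a $d$-dimensional anticanonical polytope of index $r$.}

For a unipotent root $m$ the number $\pro{\eta_m}{b_P}$ can have either sign, as the examples in \cite[Sect.~4]{Ito19} show. We therefore compare $F_m$ with the facets opposite to it.

\begin{definition}
The \emph{defect} of a root $m$ is
\[\gamma(m):=\max_{F\in\F^+(m)}\pro{\eta_F-\eta_m}{b_P}=\max_{F\in\F^+(m)}S_F-S_m.\]
\end{definition}

The next lemma averages over the chords of $P$ parallel to $m$. This is the idea of \cite[Lemma~4.10]{Nil06}, where it is credited to Batyrev. The two functions that occur also describe the socle and Loewy filtrations in \cite[Sect.~4]{Ito19}.

\begin{lemma}\label{chord}
Every root $m$ satisfies $S_m=\E_P\tau$, where
\[\tau:=\min_{F\in\F^+(m)}\frac{\ell_F}{\pro{\eta_F}{m}}.\]
\end{lemma}

\begin{proof}
For $x\in P$, the point $x+tm$ lies in $P$ if and only if $-\tau(x)\leq t\leq\ell_m(x)$. So on a chord parallel to $m$, the functions $\tau$ and $\ell_m$ are the distances to the two endpoints, measured in units of $m$. They have the same integral over the chord, and Fubini's theorem gives the claim.
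\end{proof}

\begin{corollary}\label{cases}
A semisimple root has defect $0$. For a unipotent root $m$ at least one of the following holds:
\begin{enumerate}
\item $\gamma(m)\geq S_m$.
\item $\gamma(m)\geq\frac12\E_P|u|$ for some $u\in N\setminus\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $m$ is semisimple, then $\tau=\ell_F$ for the only facet $F\in\F^+(m)$, so $S_F=S_m$.

Let $m$ be unipotent. If $\pro{\eta_F}{m}\geq2$ for some $F$, then $\tau\leq\ell_F/2$, hence $S_F-S_m\geq S_m$. Otherwise $\F^+(m)$ contains two different facets $F,F'$. Put $u:=\eta_F-\eta_{F'}$. Then
\[2\tau\leq2\min(\ell_F,\ell_{F'})=\ell_F+\ell_{F'}-|u|.\]
Taking means gives $\E_P|u|\leq S_F+S_{F'}-2S_m\leq2\gamma(m)$.
\end{proof}

The first part of the following lemma is classical.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[]
\item A non-negative affine function $\ell$ on a $d$-dimensional polytope $Q$ satisfies $\max_Q\ell\leq(d+1)\E_Q\ell$.
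\item $\E_P|u|\geq\frac1{r(d+1)}$ for all $u\in N\setminus\{0\}$.
\item $1-S_F\leq(d-\frac1r)\,\eps(P)$ for every facet $F$.
\item $\gamma(m)\leq(d+1-\frac1r)\,\eps(P)$ for every root $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Triangulate $Q$ by coning from a vertex at which $\ell$ is maximal. On each simplex the mean of $\ell$ is the average of its $d+1$ values at the vertices.

2. Both halves $P\cap\{\pm u\geq0\}$ are $d$-dimensional. The maximum of $\pm u$ on $P$ is a positive element of $\frac1r\Z$. Now apply 1.\ to each half.

3. We may assume $S_F<1$. Let $T:=\max_P\ell_F$. Then $T<d+1$ by 1., and $T\in\frac1r\Z$, so $T-1\leq d-\frac1r$. Since $-b_P\in\eps(P)P$, we get
\[1-S_F=\pro{\eta_F}{-b_P}\leq\eps(P)(T-1).\]

4. Add the inequality $S_F-1\leq\eps(P)$ to the inequality in 3.\ for the facet $F_m$.
\end{proof}

\section{Linear forms on a smooth reflexive polytope}

The aim of this section is to improve Lemma \ref{basic}(2) by a factor of order $\sqrt d$.

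\begin{theorem}\label{spread}
Let $P$ be a smooth $d$-dimensional reflexive polytope with $S_F\geq\frac12$ for all facets $F$. Then every $u\in N\setminus\{0\}$ satisfies
\[\E_P|u|>\frac1{3\sqrt{d+2}}.\]
\end{theorem}

We first treat polytopes with no vertex near the hyperplane $u=0$. Smoothness will then allow us to cut off the vertices on this hyperplane by disjoint caps. Put
\[\kappa:=\sqrt{\frac2{\pi(d+2)}},\qquad c_0:=\frac{\int_0^1te^{-t}\,dt}{\int_0^1e^{-t}\,dt}=\frac{e-2}{e-1}.\]
The first lemma uses the Fourier method familiar from Khintchine inequalities \cite{Haa81}.

\begin{lemma}\label{fourier}
Let $Q$ be a polytope of dimension at most $d$, let $t>0$, and let $u$ be an affine function with $|u|\geq t$ at all vertices of $Q$. Then $\E_Q|u|\geq\kappa t$.
\end{lemma}

\begin{proof}
By scaling, and by triangulating without new vertices, we may assume that $t=1$ and that $Q$ is a simplex with $n\leq d+1$ vertices. Let $u_1,\dots,u_n$ be the values of $u$ there. Put $Y:=\sum u_jY_j$, with $Y_j$ as in Section 1. Then $\E|Y|=n\,\E_Q|u|$, and
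\[|\E e^{ivY}|=\prod_j(1+u_j^2v^2)^{-1/2}\leq(1+v^2)^{-n/2}.\]
The formula $|y|=\frac2\pi\int_0^\infty(1-\cos vy)v^{-2}\,dv$ and integration by parts give
\[\E_Q|u|\geq\frac2{\pi n}\int_0^\infty\frac{1-(1+v^2)^{-n/2}}{v^2}\,dv
=\frac2\pi\int_0^\infty\frac{dv}{(1+v^2)^{n/2+1}}=\frac2\pi w_n,\]
where $w_n:=\int_0^{\pi/2}\cos^n\phi\,d\phi$. These Wallis integrals satisfy $w_n^2\geq w_nw_{n+1}=\frac\pi{2(n+1)}$. Hence $\frac2\pi w_n\geq\kappa$.
\end{proof}

The second lemma is a standard kind of comparison with an exponential density.

\begin{lemma}\label{logconcave}
Let $f$ be a log-concave probability density on $[0,\infty)$ with mean at least $1$. Then $\int_0^1tf(t)\,dt\geq c_0\int_0^1f(t)\,dt$.
\end{lemma}

\begin{proof}
Suppose not. As $\lambda$ runs from $1$ to $\infty$, the mean of the normalised weight $e^{-\lambda t}$ on $[0,1]$ moves continuously from $c_0$ to $0$. So there is a function $g(t)=Ae^{-\lambda t}$ with $A>0$ and $\lambda>1$ such that
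\[\int_0^1(f-g)\,dt=\int_0^1t(f-g)\,dt=0.\]
Since $f/g$ is log-concave, the set $J:=\{f>g\}$ is an interval.

Assume that $J$ contains a point greater than $1$, and put $a:=\min(\inf J,1)$. Then $(t-a)(f-g)$ is non-negative on $[0,1]$ and has integral zero there. Hence $f=g$ almost everywhere on $[0,1]$. Concavity of $\log(f/g)$ now gives $f\leq g$ on $(1,\infty)$, against the assumption.

Therefore $f\leq g$ on $(1,\infty)$, and
\[\int_0^\infty\Big(t-\frac1\lambda\Big)f\,dt\leq\int_0^\infty\Big(t-\frac1\lambda\Big)g\,dt=0.\]
So $f$ has mean at most $1/\lambda<1$, a contradiction.
\end{proof}

Now let $P$ and $u$ be as in Theorem \ref{spread}. Let $p$ be a vertex with $u(p)=0$, and let $F_1,\dots,F_d$ be the facets through $p$. By smoothness $u=\sum c_i\eta_{F_i}$ with unique integers $c_1,\dots,c_d$. Evaluating at $p$ gives $\sum c_i=0$, so $u=\sum c_i\ell_{F_i}$. We define the affine function
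\[\psi_p:=\sum_{i=1}^d|c_i|\,\ell_{F_i}.\]
Let $\Psi$ be the set of all functions obtained in this way. It may be empty, and different vertices may give the same function.

\begin{lemma}\label{caps}
Let $\psi\in\Psi$.
\begin{enumerate}
\item $\psi$ is non-constant, $\psi\geq0$ on $P$, and $\E_P\psi\geq1$.
\item $\psi+\psi'\geq2$ on $P$ for every $\psi'\in\Psi\setminus\{\psi\}$.
\item For $0<t<1$ we have $|u|=t$ at every vertex of $P\cap\{\psi=t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi=\psi_p$ as above.

1. The integers $c_i$ have sum zero and do not all vanish, so $\sum|c_i|\geq2$. Thus $\psi(0)\geq2$, while $\psi(p)=0$. Moreover $\E_P\psi=\sum|c_i|S_{F_i}\geq1$.

For the other two parts we need the following observation:
\begin{equation}\label{same}
\text{if $q$ is a vertex with $\psi(q)=0$, then $u(q)=0$ and $\psi=\psi_q$.}
\end{equation}
Indeed, $q$ lies on every $F_i$ with $c_i\neq0$. So $u(q)=0$, and the non-zero terms of $\sum c_i\eta_{F_i}$ also form the expansion of $u$ in the basis at $q$.

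2. It suffices to check the inequality at each vertex $q$. Both $\psi(q)$ and $\psi'(q)$ are integers that are at least $|u(q)|$ and congruent to $u(q)$ modulo $2$. If $u(q)\neq0$, both are at least $1$. If $u(q)=0$, both are even, and by (\ref{same}) they are not both zero.

3. The values of $\psi$ at the vertices of $P$ are non-negative integers. So a vertex of the slice lies on an edge of $P$ having an endpoint $q$ with $\psi(q)=0$. Along this edge only one of the $d$ functions $\ell_F$ with $q\in F$ is non-zero. Hence $|u|=\psi_q=\psi$ on the edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
For $\psi\in\Psi$ and $0<t\leq1$ put
\[C_\psi:=P\cap\{\psi<1\},\qquad K_t:=\{x\in P \,:\, \psi(x)\geq t\text{ for all }\psi\in\Psi\}.\]
By Lemma \ref{caps}(2), $P$ is the disjoint union of $K_1$ and the caps $C_\psi$.

Let $t<1$ and let $x$ be a vertex of $K_t$. By Lemma \ref{caps}(2), at most one $\psi\in\Psi$ has $\psi(x)=t$. If there is one, then $x$ is a vertex of $P\cap\{\psi=t\}$, so $|u(x)|=t$. If there is none, then $x$ is a vertex of $P$. In that case $u(x)$ is a non-zero integer, since otherwise $\psi_x$ would be an element of $\Psi$ vanishing at $x$. So Lemma \ref{fourier} gives $\int_{K_t}|u|\geq\kappa t\vol(K_t)$. Letting $t\to1$ we obtain
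\[\int_{K_1}|u|\geq\kappa\vol(K_1).\]

Next let $\psi\in\Psi$. By Lemmas \ref{caps}(3) and \ref{fourier}, the mean of $|u|$ on $P\cap\{\psi=t\}$ is at least $\kappa t$ for $0<t<1$. The distribution of $\psi$ on $P$ has a log-concave density by the Brunn--Minkowski inequality, and its mean is at least $1$. Fubini's theorem and Lemma \ref{logconcave} yield
\[\int_{C_\psi}|u|\geq\kappa\int_{C_\psi}\psi\geq c_0\kappa\vol(C_\psi).\]

Adding up, $\E_P|u|\geq c_0\kappa$. Finally $c_0\sqrt{2/\pi}=0.3335\ldots>\frac13$.
\end{proof}

\section{Barycenter criteria for reductivity}

We can now prove the criteria stated in the introduction.

\begin{theorem}\label{main}
Let $P$ be a $d$-dimensional anticanonical polytope of index $r$.
\begin{enumerate}
\item These three statements are equivalent:
\begin{enumerate}
\item $\Aut(X_P)$ is reductive.
\item $\gamma(m)=0$ for all roots $m$.
\item $\gamma(m)<\frac1{2r(d+1)}$ for all roots $m$.
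\end{enumerate}
\item $\Aut(X_P)$ is reductive if
\[\eps(P)<\frac1{2(d+1)(r(d+1)-1)}.\]
For a reflexive polytope this condition reads $\eps(P)<\frac1{2d(d+1)}$.
\item If $P$ is smooth, then $\Aut(X_P)$ is reductive if
\[\eps(P)<\frac1{6d\sqrt{d+2}}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality $\eps(P)<1/A$ is equivalent to $\delta(X_P)>1-1/(A+1)$, which gives the formulations in the introduction. It also says that $-A\,b_P$ is an interior point of $P$. Thus in Nill's theorem it is enough that $-2d(d+1)\,b_P$ lies in the interior of $P$.
\end{remark}

\begin{remark}
There is no such criterion for arbitrary Fano manifolds. The prime Fano threefold of degree $22$ whose connected automorphism group is $\mathbb{G}_a$ is K-semistable, so it has $\delta\geq1$; see \cite{Ara23}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
1. By Proposition \ref{demazure} and Corollary \ref{cases}, (a) implies (b), and clearly (b) implies (c). If (a) fails, there is a unipotent root $m$. Since $\ell_m(0)=1$, Lemma \ref{basic}(1) gives $S_m\geq\frac1{d+1}$. Together with Lemma \ref{basic}(2), both cases of Corollary \ref{cases} then give $\gamma(m)\geq\frac1{2r(d+1)}$. So (c) fails.

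2. By Lemma \ref{basic}(4), the hypothesis implies (c).

3. Here $r=1$. By Lemma \ref{basic}(3), the hypothesis implies $S_F\geq\frac12$ for all facets. If there were a unipotent root $m$, then Corollary \ref{cases} and Theorem \ref{spread} would give
\[\gamma(m)\geq\min\Big(\frac12,\frac1{6\sqrt{d+2}}\Big)>d\,\eps(P).\]
This contradicts Lemma \ref{basic}(4).
\end{proof}

\section{Polytopes close to the thresholds}

Let $\eps_r(d)$ be the infimum of $\eps(P)$ over all $d$-dimensional anticanonical polytopes of index $r$ that have a unipotent root. Define $\eps_{\rm sm}(d)$ in the same way using smooth polytopes. This section shows that all three parts of Theorem \ref{main} are optimal, in the following sense.

\begin{theorem}\label{sharp}
Let $r\geq1$ be an integer.
\begin{enumerate}
\item For every $d\geq3$ there is a $d$-dimensional anticanonical polytope of index $r$ with a unipotent root of defect exactly $\frac1{2r(d+1)}$.
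\item $\lim\limits_{d\to\infty}d^2\,\eps_r(d)=\frac1{2r}$.
\item There is a constant $C$ such that $\frac1{6d\sqrt{d+2}}\leq\eps_{\rm sm}(d)\leq Cd^{-3/2}$ for all large $d$.
\end{enumerate}
\end{theorem}

The lower bounds are contained in Theorem \ref{main}, so only examples are needed. We describe them in an affine space with an affine lattice, which consists of the integer points unless stated otherwise. The origin $o$ is always the point where the coordinates called $x_i$ or $z_i$ are $1$ and those called $s$ or $y_i$ are $0$.

Each polytope is given by inequalities $\ell\geq0$. Every $\ell$ is affine, is integral on the lattice, equals $1$ at $o$, and vanishes at some lattice point. Hence its linear part is primitive, and the polytope is anticanonical. The functions $\ell_F$ are among the given ones, so $1+\eps(P)$ is at most the largest of the means $\E_P\ell$.

Let $Q$ be a smooth reflexive polytope and $L$ an integral affine function that is positive on $Q$, with $p:=L(o)\geq2$. To \emph{attach a simplex of size $L$} means to pass to
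\[\{(q,z)\in Q\times\R_{\geq0}^p \,:\, z_1+\dots+z_p=L(q)\}.\]
This is the polytope of a projective bundle over $X_Q$, and it is again smooth and reflexive. Indeed, the facet functions at a vertex are those at a vertex of $Q$ together with all but one of the $z_i$. The uniform measure projects to the measure on $Q$ with density proportional to $L^{p-1}$, and each $z_i$ has the same mean as $L/p$.

\begin{example}\label{tiny}
The barycenter can be non-zero and far below our thresholds. To the interval $-1\leq s\leq1$ attach simplices of sizes $n+1+ns$ and $n+2-ns$. This gives a smooth reflexive polytope $P$ of dimension $2n+2$ with $\eps(P)=|\E_Ps|$. The density of $s$ is proportional to $w:=(n+1+ns)^n(n+2-ns)^{n+1}$, and
\[\frac{d}{ds}\Big((n+1+ns)^{n+1}(n+2-ns)^{n+2}\Big)=-n^2(2n+3)\,s\,w.\]
Hence
\[\E_Ps=\frac{2^{n+2}\big((n+1)^{n+2}-(2n+1)^{n+1}\big)}{n^2(2n+3)\int_{-1}^1w\,ds}.\]
The numerator is non-zero, because $n+1$ and $2n+1$ are coprime. Moreover $w\geq(n/2)^{2n+1}$ for $|s|\leq\frac12$. So $0<\eps(P)\leq(C'/n)^n$ for an absolute constant $C'$.
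\end{example}

In the three proofs below, $m$ is the lattice vector that lowers $x_0$ by $1$, raises $x_1$ by $1$, and fixes all other coordinates.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take coordinates $x_0,\dots,x_{d-1},s$ with $\sum x_i=d$. Define $P$ by
\begin{gather*}
x_i\geq0\quad(0\leq i\leq d-2),\qquad x_1-s\geq0,\\
x_{d-1}-(rd-1)s\geq0,\qquad x_{d-1}+rds\geq0.
\end{gather*}
For fixed $s$ the lower bounds for the $x_i$ add up to $rd|s|$. So $P$ is a bipyramid over the lattice simplex $P\cap\{s=0\}$. Its apexes lie at $s=\pm\frac1r$ and have coordinates in $\frac1r\Z$, so the index is $r$. The two halves are simplices of equal volume, which gives
\[\E_Ps^+=\E_Ps^-=\frac1{2r(d+1)}.\]

The vector $m$ is a root with $\ell_m=x_0$. The set $\F^+(m)$ consists of the two facets $x_1=0$ and $x_1=s$, so $m$ is unipotent. Lemma \ref{chord} gives $S_m=\E_P(x_1-s^+)$. Thus the two differences $S_F-S_m$ are $\E_Ps^+$ and $\E_Ps^-$.
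\end{proof}

For the second part, the estimates (2) and (3) of Lemma \ref{basic} must be nearly sharp at the same time. We start from a polytope close to a bipyramid over a simplex. Then we adjust its barycenter by removing a fraction of order $1/d$ of its volume, at the cost of only $O(d^{1/3})$ extra dimensions.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Fix $\theta$ with $0<\theta<1-\frac1{2r}$. For large $d$ choose an integer $k=(27d/\theta)^{1/3}+O(1)$ such that $n:=d-k$ is divisible by $3$. Then $n\sim d$ and $27/k^3\sim\theta/n$. Implied constants may depend on $r$ and $\theta$.

\emph{The polytope.} Take coordinates $x_0,\dots,x_{n-1},s,y_1,\dots,y_k$ with $\sum x_i=n$. This space has dimension $d$. Put $g:=x_0+x_1+x_2$. The lattice consists of the points at which
\begin{equation}\label{lattice}
x_0,\quad x_1+\tfrac s2,\quad x_2+\tfrac s2,\quad x_3,\dots,x_{n-1},\quad s,\quad y_1,\dots,y_k,\quad \tfrac g3
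\end{equation}
are integers. Let $Q$ be defined by the following inequalities, with all choices of signs:
\begin{equation}\label{first}
\begin{gathered}
x_0\geq0,\qquad x_i\pm\tfrac s2\geq0\quad(i=1,2),\qquad x_j\pm rs\geq0\quad(j\geq3),\\
1\pm y_1\pm\dots\pm y_k\geq0.
\end{gathered}
\end{equation}
Let $P\subseteq Q$ be defined by the further inequalities
\begin{equation}\label{second}
\tfrac g3\pm rs\geq0,\qquad\tfrac g3\pm y_1\geq0.
\end{equation}

The vector $m$ lowers $x_0$ by $1$, raises $x_1\pm\frac s2$ by $1$, and fixes all other functions in (\ref{first}) and (\ref{second}). These three functions define facets. Indeed, only $x_0$ vanishes at $o+m$. Only $x_1\pm\frac s2$ vanish at $o-m$, and their linear parts are independent. So $m$ is a unipotent root of $P$.

\emph{The index is $r$.} Put $t:=rs$ and
\[\xi_0:=x_0,\qquad\xi_i:=x_i-\tfrac{|s|}2\quad(i=1,2),\qquad\xi_j:=x_j-|t|\quad(j\geq3).\]
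Also put $g_-:=3\max(|t|,|y_1|)$ and $g_+:=n-(n-3)|t|$. On $P$ we have $3|t|\leq g\leq g_+$, so $|t|\leq1$. Thus $P$ lies over the polytope $D:=\{|t|\leq1,\ \sum|y_i|\leq1\}$, on which $|s|\leq g_-\leq3\leq g_+$. The fibre over $(t,y)\in D$ is given by
\[g_-\leq g\leq g_+,\qquad\xi_i\geq0,\qquad\xi_0+\xi_1+\xi_2=g-|s|,\qquad\sum_{j\geq3}\xi_j=g_+-g.\]
It is the convex hull of those of its points where $g\in\{g_-,g_+\}$ and each of the two sums has at most one non-zero term.

Subdivide $D$ by the hyperplanes $t=0$, $y_i=0$ and $t=\pm y_1$. On each cell the points just described depend affinely on $(t,y)$. Up to signs, a cell is given by $y_i\geq0$, $\sum y_i\leq1$, and either $0\leq t\leq y_1$ or $y_1\leq t\leq1$. So the cells have integral vertices. It follows that at a vertex of $P$ the coordinates $t$ and $y_i$ are integers, $g\in\{0,3,n\}$, and all $\xi_i$ lie in $\frac1r\Z$. Since $x_i+\frac s2=\xi_i+s^+$ for $i=1,2$, all functions in (\ref{lattice}) take values in $\frac1r\Z$ there. Finally $\max_Ps=\frac1r$, so the index is exactly $r$.

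\emph{The removed part.} Let $\Pr$ be the uniform probability measure on $Q$, and put $K:=r(n-3)+1$. Then $\frac1n(\xi_0,\dots,\xi_{n-1},K|s|)$ is uniform on the standard simplex with $n+1$ vertices and is independent of $y$. Let $\sigma:=\xi_0+\xi_1+\xi_2=g-|s|$. We have
\begin{equation}\label{means}
\E_Q\sigma=\frac{3n}{n+1},\qquad\E_Q|s|=\frac n{K(n+1)}.
\end{equation}
The density of $\sigma$ at $v$ is $\frac{(n-1)(n-2)}{2n^2}v^2(1-\frac vn)^{n-3}$, which equals $(1+O(\frac1n))\frac{v^2}2$ for $0\leq v\leq3$. The density of $|y_1|$ is $k(1-v)^{k-1}$ on $[0,1]$, so $\E_Q|y_1|^j\sim j!/k^j$ for fixed $j$. Hence, uniformly for $0<c\leq3$,
\begin{equation}\label{rare}
\Pr(\sigma<c|y_1|)\sim\frac{c^3}{k^3},\qquad\E_Q\big(|y_1|\,\mathbf 1_{\{\sigma<3|y_1|\}}\big)=O(k^{-4}).
\end{equation}
The ratio $\sigma/(K|s|)$ is distributed as $(Y_1+Y_2+Y_3)/Y_4$. The numerator has density at most $v^2/2$, and $\E Y_4^3=6$. So for all $c>0$,
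\begin{equation}\label{rarer}
\Pr(\sigma<c|s|)\leq(c/K)^3.
\end{equation}

The set $B:=Q\setminus P$ is given by $g<3\max(|y_1|,r|s|)$. Therefore
\begin{align*}
B&\subseteq\{\sigma<3|y_1|\}\cup\{\sigma<3r|s|\},\\
B&\supseteq\{(1+n^{-1/2})\sigma<3|y_1|\}\setminus\{\sigma<n^{1/2}|s|\}.
\end{align*}
By (\ref{rare}) and (\ref{rarer}), and since $r|s|\leq rn/K$ is bounded on $Q$, we get
\[\Pr(B)=\frac{\theta+o(1)}n,\qquad\E_Q(g\,\mathbf 1_B)=O(k^{-4})+O(n^{-3})=o\Big(\frac1n\Big).\]
Both $\sigma$ and $|s|$ lie between $0$ and $g$. So (\ref{means}) yields
\[\E_P\sigma=3-\frac{3(1-\theta)+o(1)}n,\qquad\E_P|s|=\frac{1+o(1)}{rn}.\]

\emph{The barycenter.} The uniform measure on $P$ is invariant under sign changes of $s$ and of the $y_i$. It is also invariant under permutations of $\xi_0,\xi_1,\xi_2$ and under permutations of $x_3,\dots,x_{n-1}$. So the functions $1\pm y_1\pm\dots\pm y_k$ have mean $1$. The functions $x_0$, $x_i\pm\frac s2$ and those in (\ref{second}) have mean at most
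\[\frac13\E_P\sigma+\frac12\E_P|s|=1-\frac{1-\theta-\frac1{2r}+o(1)}n,\]
which is less than $1$ for large $d$. The remaining functions $x_j\pm rs$ have mean
\[\frac{n-\E_Pg}{n-3}=1+\frac{3(1-\theta)-\frac1r+o(1)}{n^2}.\]
Thus $\limsup d^2\eps_r(d)\leq3(1-\theta)-\frac1r$. The right-hand side tends to $\frac1{2r}$ as $\theta\to1-\frac1{2r}$.
\end{proof}

In the smooth case we concentrate $s$ by attaching many segments. The barycenter is then adjusted by two simplices whose effects almost cancel.

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $k$ be a large integer and $n:=k^2$. All implied constants are absolute.

\emph{The polytope.} Take coordinates $x_0,\dots,x_n,s$ with $\sum x_i=n+1$. Define $Q$ by
\[x_i\geq0,\qquad1\pm s\geq0,\qquad x_1-s\geq0.\]
Without the last inequality this is the polytope of $\mathbb{P}^n\times\mathbb{P}^1$, all of whose edges have lattice length at least $2$. The last inequality reads $x_1+(1-s)\geq1$. It blows up the subvariety belonging to the face $x_1=0$, $s=1$. So $Q$ is smooth and reflexive.

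Put $h:=x_0+x_1$, so $0\leq h\leq n+1$ on $Q$. Let $P$ be obtained from $Q$ by attaching
\begin{itemize}
\item one simplex of size $n+3-h$ and one of size $k+h$,
\item $n+1$ simplices of size $2+s$ and $n$ simplices of size $2-s$.
\end{itemize}
Then $P$ is smooth and reflexive of dimension $4n+k+3$. The vector $m$ fixes $h$ and $s$. As in the proof of (1), it is a unipotent root with $\ell_m=x_0$, and Lemma \ref{chord} gives
\begin{equation}\label{tops}
\E_Px_1=\E_Px_0+\E_Ps^+,\qquad\E_P(x_1-s)=\E_Px_0+\E_Ps^-.
\end{equation}
We claim that $\eps(P)=O(k^{-3})$.

\emph{The distribution of $(h,s)$.} Given $h$ and $s$, the coordinate $x_0$ is uniform on $[0,h-s^+]$. On the region $|s|\leq1$, $h\geq s^+$, the density of $(h,s)$ is proportional to
\[(h-s^+)\,W(h)\,(2+s)(4-s^2)^n.\]
Here $W(h):=0$ for $h>n+1$, and otherwise
\[W(h):=\Big(1-\frac h{n+1}\Big)^{n-2}\Big(1-\frac h{n+3}\Big)^n\Big(1+\frac hk\Big)^{k+1}.\]
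For large $k$, the inequality $1+v\leq e^v$ gives $W(h)\leq e^{-h/2}$ for all $h\geq0$. For $h\leq\sqrt k$, Taylor expansion gives
\[\log W(h)=-h+\frac{h-h^2/2}k+O\Big(\frac{1+h^3}{k^2}\Big).\]
For $h>\sqrt k$ we have $e^{-h/4}=O(k^{-2})$. Combining the two ranges, we get for all $h\geq0$
\[W(h)=e^{-h}\Big(1+\frac{h-h^2/2}k\Big)+O(k^{-2}e^{-h/4}).\]
Let $I_j(t):=\int_t^\infty(h-t)^jW(h)\,dh$. Integrating the last formula, we find uniformly for $0\leq t\leq1$ that
\begin{align*}
I_1(t)&=e^{-t}\big(1-\tfrac1k+O(\tfrac tk+\tfrac1{k^2})\big),\\
I_2(t)&=e^{-t}\big(2-\tfrac6k+O(\tfrac tk+\tfrac1{k^2})\big).
\end{align*}
Note that $|s|/k\leq s^2+k^{-2}$. So the conditional mean of $x_0$ given $s$ is
\begin{equation}\label{conditional}
\frac{I_2(s^+)}{2I_1(s^+)}=1-\frac2k+O(s^2+k^{-2}).
\end{equation}

The density of $s$ is proportional to $I_1(s^+)(2+s)(4-s^2)^n$. We have $e^{-s^+}(1+\frac s2)=e^{-|s|/2}(1+O(s^2))$. So on $[-1,1]$ this density is proportional to
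\[\varphi(s)\big(1+O(s^2+k^{-2})\big),\qquad\varphi(s):=e^{-|s|/2}(1-s^2/4)^n.\]
The functions $\varphi(v/k)$, defined for $|v|\leq k$, are bounded by $e^{-v^2/4}$ and converge to it pointwise. By dominated convergence, and because $\varphi$ is even,
\begin{equation}\label{moments}
\E_P|s|=\frac{2/\sqrt\pi+o(1)}k,\qquad\E_Ps^2=O(k^{-2}),\qquad\E_Ps=O(k^{-3}).
\end{equation}

\emph{The barycenter.} By (\ref{conditional}) and (\ref{moments}), $\E_Px_0=1-\frac2k+O(k^{-2})$. Since $2/\sqrt\pi<2$, equation (\ref{tops}) shows that $x_0$, $x_1$ and $x_1-s$ all have mean less than $1$ for large $k$. It also shows that $\beta:=2-\E_Ph$ satisfies $0<\beta=O(k^{-1})$.

The coordinates $x_2,\dots,x_n$ have mean $1+\frac\beta{n-1}$. The coordinates of the first two attached simplices have means $1+\frac\beta{n+1}$ and $1-\frac\beta{k+2}$ respectively. All remaining facet functions have mean $1\pm\E_Ps$ or $1\pm\frac12\E_Ps$. Each of these means is at most $1+O(k^{-3})$, which proves the claim.

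Finally, for large $d$ choose $k$ maximal with $4k^2+k+3\leq d$. Multiply $P$ by copies of $[-1,1]$ until the dimension is $d$. This preserves smoothness, the unipotent root and the value $\eps(P)$. Since $k\sim\sqrt d/2$, we obtain $\eps_{\rm sm}(d)=O(d^{-3/2})$.
\end{proof}

\end{document}
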